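# The Khouider–Titi blow-up criterion for SQG: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khouider and Titi stated a necessary and sufficient condition for blow-up of the surface quasi-geostrophic (SQG) equation in terms of its Voigt regularization. The quantity in their condition is always zero, so the statement needs correcting. A single Grönwall estimate proves both the sufficient half, in a stronger form under weaker hypotheses, and a corrected equivalence. We also characterize the lifespan of smooth solutions through the regularized solutions alone. Separately, we construct an unforced solution in $H^2\cap C^1$ whose gradient blows up in finite time. In that class the necessary half of the original statement is false.

## 1. Introduction

All solutions are real and have mean zero on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. Write $\|\cdot\|$ for the $L^2$ norm, $\nabla^\perp=(-\partial_2,\partial_1)$, and $U=\nabla^\perp(-\Delta)^{-1/2}$. The operator $U$ preserves $H^s$ norms, and $\operatorname{div}Uf=0$. We compare

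$$\theta_t+U\theta\cdot\nabla\theta=0 \tag{S}$$

with its regularization

$$(1-\alpha^2\Delta)\theta^\alpha_t+U\theta^\alpha\cdot\nabla\theta^\alpha=0,\qquad 0<\alpha\le1, \tag{V}$$

with the same datum $\theta_0$. Put $A=1-\alpha^2\Delta$ and

$$\|f\|_\alpha^2=\|A^{1/2}f\|^2=\|f\|^2+\alpha^2\|\nabla f\|^2 .$$

### Previous results

Khouider and Titi [1] proved that (V) is globally well posed and that $\|\theta^\alpha-\theta\|_\alpha\to0$ while $\theta$ is regular. Their main theorem, in the arXiv version of February 2007, states that a regular solution with maximal interval $[0,T^*)$ develops a gradient singularity at $T^*$ if and only if

$$\kappa:=\sup_{t<T^*}\ \liminf_{\alpha\to0}\ \alpha^2\|\nabla\theta^\alpha(t)\|^2>0. \tag{KT}$$

Their argument combines a Grönwall estimate with weak compactness, weak continuity of the nonlinearity, and energy conservation.

The simplest later proof that I know is due to Larios and Titi [2, 3] and is written for the Euler equations; see also [4, 5]. It combines the Grönwall estimate with the two energy identities. It allows the weaker condition

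$$\limsup_{\alpha\to0}\ \sup_{t\le T}\ \alpha\|\nabla\theta^\alpha(t)\|>0, \tag{LT}$$

and shows that this forces a singularity in $[0,T]$. It gives sufficiency only, and necessity is described as unknown in [3, 4]. Convergence of Euler–Voigt solutions in stronger norms is studied in [6, 7].

Finite-time blow-up of smooth solutions of (S) is, to my knowledge, still open [8, 9]. Instantaneous loss of $H^2$ regularity is known [11, 12].

### Results

An *$H^2$ solution* on $[0,T]$ is a solution of (S) in $C([0,T];H^2)$. By the equation and Sobolev embedding, $\theta_t\in C([0,T];H^1)$ and $\|\nabla\theta_t\|\le C\|\theta\|_{H^2}^2$. Call the solution *regular* if at least one of the following holds:

$$\text{(R1)}\quad \int_0^T\|\nabla\theta\|_\infty\,dt<\infty,\qquad\qquad \text{(R2)}\quad \int_0^T\|\Delta\theta_t\|\,dt<\infty .$$

The convergence proof in [1] assumes $\theta\in C^1([0,T];H^2)$, which implies (R2), and it also uses (R1). A solution is regular on $[0,T^*)$ if it is regular on $[0,T]$ for every $T<T^*$.

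**Theorem 1.**

(a) *For every $H^2$ solution on $[0,T]$,*
$$\sup_{t\le T}\big(\|\theta^\alpha-\theta\|+\alpha\|\nabla\theta^\alpha\|\big)\to0\qquad(\alpha\to0).$$
*Thus (LT) implies that no $H^2$ solution exists on $[0,T]$.*

(b) *If the solution is regular, then $\theta^\alpha\to\theta$ in $C([0,T];H^1)$.*

(c) *If $\theta$ is regular on $[0,T^*)$, then*
$$\limsup_{t\uparrow T^*}\|\nabla\theta(t)\|=\infty
\quad\Longleftrightarrow\quad
\sup_{t<T^*}\ \liminf_{\alpha\to0}\ \|\nabla\theta^\alpha(t)\|^2=\infty .$$

Part (c) is the corrected main theorem. Its left side is the notion of singularity used in the necessity argument of [1]. Its right side has the same norm and order of limits as (KT), with a different normalization.

The proof keeps only the Grönwall comparison of [1, 2]. We bound its source term by $o(\alpha)$ instead of $O(\alpha)$ and divide by $\alpha$. This gives convergence of the gradients, and hence both directions at once. No weak solutions, compactness, or higher-order estimates are needed. Energy conservation is used only to know that $\theta^\alpha$ exists globally.

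The next theorem gives an equivalence with a positive threshold. It detects every breakdown of a smooth solution, and its condition does not involve $T^*$. Put

$$L(f)=\|\nabla f\|_\infty+\|\nabla Uf\|_\infty,\qquad I_\alpha(T)=\int_0^TL(\theta^\alpha)\,dt .$$

**Theorem 2.** *Let $\theta_0\in H^4$, let $T^*$ be the lifespan of the $H^4$ solution, and let $0<T<\infty$. Then*
$$T^*\le T\quad\Longleftrightarrow\quad \liminf_{\alpha\to0}\frac{I_\alpha(T)}{\log(1/\alpha)}>0 .$$
*If $T<T^*$, then $I_\alpha(T)$ stays bounded as $\alpha\to0$. Otherwise the lower limit is at least a positive absolute constant.*

**Theorem 3.** *There is a solution $\theta\in C([0,1);H^2\cap C^1)$ of (S) such that*
$$\|\nabla\theta(t)\|_\infty\to\infty\quad\text{and}\quad\|\theta(t)\|_{H^2}\to\infty\qquad(t\uparrow1),$$
*while $\sup_{0\le t\le1}\alpha\|\nabla\theta^\alpha(t)\|\to0$ as $\alpha\to0$.*

I have not found these three statements in the literature. The methods I borrow are credited where they are used.

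### The status of the original statement

**I do not prove the necessity of (KT) as printed.** Theorem 1(a), applied for each $T<T^*$, shows that $\kappa=0$ for every solution. This also follows from the convergence theorem of [1]. The necessity argument there is circular: it chooses $t$ close to $T^*$ depending on $\alpha$, and $\alpha$ small depending on $t$.

So the printed "if" is vacuously true, and its substantive form is Theorem 1(a). The printed "only if" is equivalent to the assertion that singularities never occur.

Theorem 3 disproves that assertion in $H^2\cap C^1$. It also shows that exchanging the supremum and the limit in (KT) does not repair it.

One can read the statement more narrowly, allowing only smooth or $C^1_tH^2_x$ solutions, or counting only blow-up of $\|\nabla\theta\|_{L^2}$. It is then equivalent to the corresponding no-blow-up assertion for SQG, which I do not decide.

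### Standard tools

We use the Sobolev inequalities, including $H^{1/2}\subset L^4$ and $\|f\|_{L^p}\le C\sqrt p\,\|f\|_{H^1}$ for $2\le p<\infty$. Theorems 2 and 3 also use the following facts.

* **Local theory** [13]. For $\theta_0\in H^m$, with $m\ge3$ an integer, (S) has a unique maximal solution in $C([0,T^*);H^m)$. If $T^*<\infty$, its $H^3$ norm is unbounded.
* **Commutator estimate** [14, Ch. 3]. For $|\beta|\le3$,
$$\|\partial^\beta(u\cdot\nabla f)-u\cdot\nabla\partial^\beta f\|\le C\big(\|\nabla u\|_\infty\|f\|_{H^3}+\|u\|_{H^3}\|\nabla f\|_\infty\big). \tag{1}$$

## 2. The short proof

We first recover the existence and regularity theorems of [1], using the bootstrap of Benjamin, Bona and Mahony [15].

**Lemma 4.** *If $\theta_0\in H^m$ with $m\ge1$, then (V) has a unique solution in $C^1(\mathbb R;H^m)$, and $\|\theta^\alpha(t)\|_\alpha=\|\theta_0\|_\alpha$.*

*Proof.* For $s\ge1$ we have $\|fg\|_{H^{s-1/2}}\le C_s\|f\|_{H^s}\|g\|_{H^s}$. To see this, replace the Fourier coefficients by their moduli, put the $s-\frac12$ derivatives on the factor of higher frequency, and use $H^{1/2}\subset L^4$ on both factors. Hence $Q(f,g)=A^{-1}\operatorname{div}(g\,Uf)$ is a bounded bilinear map $H^s\times H^s\to H^{s+1/2}$.

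Equation (V) is therefore the locally Lipschitz ODE $\theta^\alpha_t=-Q(\theta^\alpha,\theta^\alpha)$ in $H^1$. By density, $\int g\,Uf\cdot\nabla g=0$ for $f,g\in H^1$. So $\|\theta^\alpha\|_\alpha$ is conserved, and the solution is global. Finally, the formula $\theta^\alpha=\theta_0-\int_0^tQ(\theta^\alpha,\theta^\alpha)$ gains half a derivative at each use, until $H^m$ is reached. ∎

**Proof of Theorem 1.** The difference $w=\theta^\alpha-\theta\in C^1([0,T];H^1)$ satisfies $w(0)=0$ and

$$Aw_t+U\theta^\alpha\cdot\nabla w+Uw\cdot\nabla\theta=\alpha^2\Delta\theta_t .$$

Put $\rho_\alpha=\|\alpha\Delta A^{-1/2}\theta_t\|$, and let $M(t)\ge0$ be an integrable function with

$$\Big|\int w\,Uw\cdot\nabla\theta\Big|\le M\|w\|_\alpha^2 .$$

Pairing the equation with $w$ gives $\frac12\frac d{dt}\|w\|_\alpha^2\le M\|w\|_\alpha^2+\alpha\rho_\alpha\|w\|_\alpha$. By Grönwall's inequality,

$$\|\nabla w(t)\|\ \le\ \frac{\|w(t)\|_\alpha}{\alpha}\ \le\ \exp\Big(\int_0^tM\Big)\int_0^t\rho_\alpha . \tag{2}$$

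The Fourier multiplier $\alpha|k|(1+\alpha^2|k|^2)^{-1/2}$ is at most $\min(1,\alpha|k|)$. Therefore

$$\rho_\alpha\le\|\nabla\theta_t\|,\qquad \rho_\alpha\le\alpha\|\Delta\theta_t\|,\qquad \int_0^T\rho_\alpha\to0,$$

the last by dominated convergence.

*Under (R1)*, take $M=\|\nabla\theta\|_\infty$. The right side of (2) tends to zero uniformly on $[0,T]$, which proves (a) and (b). This already covers the hypotheses used in [1].

*Without (R1)*, we use Yudovich's choice of exponent [16]. Let $p=\log(1/\alpha)\ge4$. Since $\|w\|_{L^4}\le C\alpha^{-1}\|w\|_\alpha$, Hölder's inequality gives

$$\Big|\int w\,Uw\cdot\nabla\theta\Big|\le\|\nabla\theta\|_{L^p}\,\|w\|^{2-4/p}\,\|w\|_{L^4}^{4/p}\le C\sqrt p\,\alpha^{-4/p}\,\|\theta\|_{H^2}\|w\|_\alpha^2 .$$

Here $\alpha^{-4/p}=e^4$. So we may take $M=C\|\theta\|_{H^2}\sqrt{\log(1/\alpha)}$, and the exponential in (2) is $\alpha^{-o(1)}$. Thus $\|w\|_\alpha\le\alpha^{1-o(1)}$, which proves (a). Under (R2) we have $\int_0^T\rho_\alpha=O(\alpha)$, so $\|\nabla w\|\le\alpha^{1-o(1)}$, which proves (b).

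By (b), $\|\nabla\theta^\alpha(t)\|\to\|\nabla\theta(t)\|$ for each $t<T^*$. Since $\|\nabla\theta(t)\|$ is continuous on $[0,T^*)$, part (c) follows. ∎

## 3. Proof of Theorem 2

The idea that a good approximate solution certifies regularity is taken from [17].

Write $\theta^0=\theta$, and define $I_0$ accordingly. For $0\le\alpha\le1$, estimate (1) shows that $Y=\sum_{|\beta|\le3}\|\partial^\beta\theta^\alpha\|_\alpha^2$ satisfies $Y'\le CL(\theta^\alpha)Y$. Hence

$$\|\theta^\alpha(t)\|_{H^3}\le C\|\theta_0\|_{H^4}\,e^{CI_\alpha(t)}. \tag{3}$$

Let $t\in E:=[0,T]\cap[0,T^*)$. By (2) and (3),

$$\|w(t)\|\le C\alpha T\|\theta_0\|_{H^4}^2e^{CI_0(t)}.$$

The interpolation inequality $L(w)\le C\|w\|^{1/3}\|w\|_{H^3}^{2/3}$ now gives

$$L(w(t))\le C_1\alpha^{1/3}e^{c(I_0(t)+I_\alpha(t))}, \tag{4}$$

where $c$ is absolute and $C_1$ depends only on $T$ and $\theta_0$.

Suppose that one of $I_0,I_\alpha$ is bounded on $E$ by a number $I$ satisfying

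$$C_1\alpha^{1/3}e^{c(2I+T)}<1. \tag{5}$$

As long as $L(w)\le1$, we have $|I_0-I_\alpha|\le T$, and then (4) gives $L(w)<1$. Since $L(w)$ is continuous and starts at zero, this holds throughout $E$. So both $I_0$ and $I_\alpha$ are at most $I+T$ on $E$.

If $T<T^*$, take $I=I_0(T)$. Then (5) holds for small $\alpha$, so $I_\alpha(T)\le I_0(T)+T$.

If $T\ge T^*$, then $I_0$ is unbounded on $E$, by (3) and the local theory. So (5) fails for $I=I_\alpha(T)$, which means

$$I_\alpha(T)\ge\frac1{6c}\log\frac1\alpha-\frac{\log C_1}{2c}-\frac T2 .\qquad ∎$$

## 4. The counterexample

This section proves Theorem 3. Nothing above depends on it.

We build a solution that is singular at $t=0$ and regular for $t>0$, and then reverse time. Many small bumps at widely separated scales produce a large strain at little cost in $H^2\cap C^1$. This is the large-deformation mechanism of Bourgain and Li [10], used for SQG in [11, 12]. Here the strain quickly flattens a second family of bumps, which carries a large initial gradient. Adding one scale at a time follows the layered constructions of Córdoba, Martínez-Zoroa and their collaborators; see [9].

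### 4.1. Setting

Put $\|f\|_X=\|\nabla f\|_\infty+\|\nabla^2f\|$, a norm on the space $X$ of mean-zero functions in $H^2\cap C^1$. Both $\|\cdot\|_X$ and $L$ are invariant under $f\mapsto\lambda^{-1}f(\lambda\,\cdot)$, with the torus rescaled accordingly.

An *odd solution* is a smooth solution of (S) on $[0,1]$ that is odd in $x_1$. The equation preserves this symmetry. Fix a point $q$ on the axis $\{x_1=0\}$. The trajectory $p(t)$ of $U\theta$ starting at $q$ stays on the axis. By symmetry, at $p(t)$ we have

$$\nabla U\theta=\operatorname{diag}(\sigma(t),-\sigma(t)),\qquad \nabla\theta=(g(t),0),$$

and differentiating (S) gives $g'=-\sigma g$. Put $b(t)=\int_0^t\sigma$. For a function $\phi$ on $\mathbb R^2$, write $\phi_b(y)=\phi(e^{-b}y_1,e^by_2)$.

Fix nonzero functions $F,H\in C_c^\infty(\mathbb R^2)$, both odd in $y_1$. Require that $F$ is supported away from the axes with $y_1y_2F\le0$, and that $H=y_1$ near the origin. For small $a>0$ we use two profiles:

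$$\text{type I: }\ \phi=aF(y),\qquad\qquad \text{type II: }\ \phi=aH(y_1,ay_2).$$

Both satisfy

$$\|\phi\|_{C^4}+\int|\xi||\hat\phi|\,d\xi\le Ca,\qquad \|\phi\|_{H^4}\le Ca^{1/2}. \tag{6}$$

Let $U_{\mathbb R^2}$ denote the planar version of $U$. The planar kernel of $(-\Delta)^{-1/2}$ is $1/(2\pi|y|)$. For type I define

$$G(b)=\partial_1(U_{\mathbb R^2}F_b)_1(0)=-\frac3{2\pi}\int\frac{y_1y_2F(y)}{(e^{2b}y_1^2+e^{-2b}y_2^2)^{5/2}}\,dy .$$

This function is continuous and positive. It is bounded, since the denominator is at least $|2y_1y_2|^{5/2}$. For type II put $G=0$.

Below, $C$ depends only on $F$ and $H$, while $C_K$ may also depend on $K$.

### 4.2. Inserting one bump

**Lemma 5.** *For each $K\ge1$ there are $a_K,C_K>0$ with the following property. Let $\theta$ be an odd solution with $L(\theta)\le K$, and let $\phi$ be a profile with $a\le a_K$. For type I, assume $g(0)=0$. For all sufficiently large $\lambda$, depending on $\theta$ and $\phi$, the datum $\theta(0)+\lambda^{-1}\phi(\lambda(x-q))$ generates an odd solution $\tilde\theta$. With*
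$$u(x,t)=\lambda^{-1}\phi_{b(t)}\big(\lambda(x-p(t))\big),$$
*the following hold on $[0,1]$:*

(i) $\|\tilde\theta-\theta-u\|_X\le C_Ka^{3/2}$ *and* $\|\tilde\theta-\theta\|\le C_K\lambda^{-2}$;

(ii) $|\tilde p-p|\le C_Ka^{1/2}/\lambda$;

(iii) $L(\tilde\theta)\le L(\theta)+Ce^{|b|}a+C_Ka^{3/2}$;

(iv) $|\tilde\sigma-\sigma-aG(b)|\le C_Ka^{3/2}$.

*Proof.* Use the variable $y=\lambda(x-p(t))$ on the torus of side $\lambda$. The constants in (1) and in the Sobolev embeddings are uniform for $\lambda\ge1$. Write $\tilde\theta=\theta+\lambda^{-1}W(y,t)$. Then

$$W_t+(V+UW)\cdot\nabla W+UW\cdot\Gamma=0,$$

where

$$V=\lambda\big[U\theta(p+y/\lambda)-U\theta(p)\big],\qquad \Gamma=(\nabla\theta)(p+y/\lambda).$$

We have $\operatorname{div}V=0$ and $|\nabla V|,|\Gamma|\le K$. The derivatives of $\nabla V$ and $\Gamma$ tend to zero uniformly as $\lambda\to\infty$. Locally uniformly, $V\to V_0:=\sigma\,(y_1,-y_2)$ and $\Gamma\to(g,0)$. All limits in this proof are taken with $\theta$ and $a$ fixed, and are uniform in $t$.

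The function $\Phi=\phi_{b(t)}$ solves $\Phi_t+V_0\cdot\nabla\Phi=0$. Since $|b|\le K$, it satisfies (6) with $C_K$ in place of $C$. The remainder $r=W-\Phi$ satisfies $r(0)=0$ and

$$r_t+(V+U\Phi+Ur)\cdot\nabla r+Ur\cdot(\Gamma+\nabla\Phi)=-f,$$

$$f=(V-V_0)\cdot\nabla\Phi+U\Phi\cdot\big(\Gamma-(g,0)\big)+g\,(U\Phi)_1+U\Phi\cdot\nabla\Phi .$$

We estimate the four terms of $f$ in $H^3$.

The first tends to zero, because $\Phi$ is supported in a fixed compact set.

For the second, the Fourier series of $\partial^\beta U\Phi$ is a Riemann sum for the Fourier integral of $\partial^\beta U_{\mathbb R^2}\Phi$. It therefore converges to that function locally uniformly. Both functions have $L^2$ norm $\|\partial^\beta\Phi\|$, so

$$\lim_{R\to\infty}\limsup_{\lambda\to\infty}\ \sup_t\|\partial^\beta U\Phi\|_{L^2(|y|>R)}=0 .$$

The factor $\Gamma-(g,0)$ and its derivatives are bounded and tend to zero locally uniformly. Hence the second term tends to zero.

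The third term vanishes for type I. For type II, oddness gives $H=\partial_1P$ with $P\in C_c^\infty$. Thus $\Phi=\partial_1\Psi$ with $\Psi=ae^bP(e^{-b}y_1,ae^by_2)$, and

$$\|(U\Phi)_1\|_{H^3}\le\|\partial_2\Psi\|_{H^3}\le C_Ka^{3/2}. \tag{7}$$

The fourth term is at most $C\|\Phi\|_{H^3}\|\Phi\|_{C^4}\le C_Ka^{3/2}$.

So $\|f\|_{H^3}\le C_Ka^{3/2}$ for large $\lambda$. In the $H^3$ energy estimate for $r$, only derivatives of $V$ appear, because $\operatorname{div}V=0$. Leibniz's rule and (1) give

$$\frac d{dt}\|r\|_{H^3}\le C_K\big(1+\|r\|_{H^3}\big)\|r\|_{H^3}+C_Ka^{3/2}.$$

For small $a_K$, Grönwall's inequality and continuity give $\|r\|_{H^3}\le C_Ka^{3/2}\le1$. By the local theory, $\tilde\theta$ is smooth on $[0,1]$. Scaling gives (i).

For (ii), the point $z=\lambda(\tilde p-p)$ solves $z'=V(z)+UW(z)$ with $z(0)=0$. Here $|V(z)|\le K|z|$ and $\|UW\|_\infty\le C\|W\|_{H^2}\le C_Ka^{1/2}$. Hence $|z|\le C_Ka^{1/2}$.

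For (iii), Riemann sums and (6) give

$$L(\Phi)\le C\int|\xi||\hat\Phi|\,d\xi+o(1)\le Ce^{|b|}a+o(1),$$

and $L(r)\le C\|r\|_{H^3}$.

For (iv), write

$$\tilde\sigma=\partial_1V_1(z)+\partial_1(U\Phi)_1(z)+\partial_1(Ur)_1(z).$$

The first term tends to $\sigma$, and the last is at most $C_Ka^{3/2}$ in size. For type II, (7) bounds the middle term. For type I, $\|\nabla^2U\Phi\|_\infty\le C\|\Phi\|_{H^4}\le C_Ka$. The middle term is then within $C_Ka|z|\le C_Ka^{3/2}$ of $\partial_1(U\Phi)_1(0)$, which tends to $aG(b)$. ∎

### 4.3. Stacking bumps

Fix an odd solution $\Theta_0$, a type, and an integer $S\ge1$. For type I assume $g(0)=0$; insertions of type I preserve this. Let $1/a$ be a large integer and put $J=S/a$.

Apply Lemma 5 successively $J$ times at $q$, with scales $\lambda_{j+1}\ge\lambda_j/a^2$. This produces odd solutions $\Theta_1,\dots,\Theta_J$, which we call a *stack of size $S$*. Let $p_j,\sigma_j,b_j$ belong to $\Theta_j$, and let $u_j$ be the function $u$ in the step from $\Theta_j$ to $\Theta_{j+1}$.

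We must check that one $K$, independent of $a$, serves for all the steps. With $C$ as in (iii), set

$$\bar b=\max_t|b_0|+S\sup G+1,\qquad K=\max_tL(\Theta_0)+CSe^{\bar b}+1 .$$

The errors in (iii) or (iv) sum to at most $C_KSa^{1/2}$, which is less than $1$ for small $a$. Induction on $j$ therefore gives $|b_j|\le\bar b$ and $L(\Theta_j)\le K$ for all $j\le J$. By (i), as $a\to0$,

$$\Theta_J-\Theta_0=\sum_{j<J}u_j+O(a^{1/2})\quad\text{in }C([0,1];X). \tag{8}$$

At each time, $\nabla^2u_j$ is supported in an annulus

$$c_K\le\lambda_j|x-p_j|\le C_K/a,\qquad c_K>0 .$$

For type I the same is true of $u_j$. By (ii) and the growth of the scales, every $u_i$ with $i>j$ is supported in $\lambda_j|x-p_j|\le C_Ka^{1/2}$. Hence, for small $a$, *the Hessians $\nabla^2u_j$ have disjoint supports, and for type I so do the $u_j$.*

**Lemma 6.** *Let $\theta$ be an odd solution whose datum vanishes on a disc $D$ centred at a point $q$ of the axis, and let $0<\delta<1$. There is an odd solution $\tilde\theta$ such that $h=\tilde\theta(0)-\theta(0)$ lies in $C_c^\infty(D)$ and*
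$$\|\nabla h\|_\infty\ge\frac1\delta,\qquad \|\nabla^2h\|\ge\frac1\delta,\qquad \sup_{[0,1]}\|\tilde\theta-\theta\|\le\delta,\qquad \sup_{[\delta,1]}\|\tilde\theta-\theta\|_X\le\delta .$$

*Proof.* We add two stacks. The support condition and the $L^2$ bound follow from (i) by taking all scales large. We choose a large integer $N$ depending on $\delta$, and then a large $B>0$ depending on $N$ and $\delta$.

*Step 1: create the strain.* Add to $\theta$ a type I stack of size $S$. By disjointness,

$$\Big\|\sum u_j\Big\|_X\le C_K(a+a\sqrt J)=O(a^{1/2}).$$

By (8), for any fixed $S$ and small $a$, the solution changes by at most $\delta/2$ in $C([0,1];X)$.

The function $G$ has a positive minimum on $[-\bar b,\bar b]$. For small $a$, (iv) therefore gives

$$\sigma_{j+1}-\sigma_j\ge\tfrac a2G(b_j)>0 .$$

So $d_j=b_j-b_0$ is nonnegative and nondecreasing in both $j$ and $t$. Put $m=\max|b_0|$. If $d_J(\delta)\le B+m$, then $|b_j|\le B+2m$ on $[0,\delta]$ for all $j$, and consequently

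$$d_J(\delta)\ge\tfrac12S\delta\min_{|s|\le B+2m}G(s).$$

Choose $S$, before $a$, so that the right side exceeds $B+m$. Then $d_J(\delta)>B+m$, and hence $b_J\ge B$ on $[\delta,1]$.

*Step 2: add the gradient.* To the solution just obtained, add a type II stack of size $N$. The symbols $a,J,\bar b,b_j,u_j$ now refer to this new stack. At $t=0$, using disjointness for the second identity,

$$\nabla\sum u_j(q)=(N,0),\qquad \Big\|\partial_1^2\sum u_j\Big\|^2=Ja\|\partial_1^2H\|^2=N\|\partial_1^2H\|^2 .$$

Step 1 changed the datum by at most $\delta/2$ in $X$. So both lower bounds on $h$ hold once $N$ is large.

By (iv), $b_j=b_0+O(a^{1/2})$. Thus $b_j\ge B-1$ on $[\delta,1]$ for small $a$. Put $\mu=e^{1-B}+ae^{\bar b}$. Since $\phi_b=aH(e^{-b}y_1,ae^by_2)$, on $[\delta,1]$ we have

$$\|\nabla u_j\|_\infty\le Ca\mu,\qquad \|\nabla^2u_j\|^2\le Ca\mu^4 .$$

By (8) and disjointness, this stack changes the solution in $C([\delta,1];X)$ by at most

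$$C\big(N\mu+\sqrt N\mu^2\big)+O(a^{1/2}).$$

As $a\to0$, this tends to $C(Ne^{1-B}+\sqrt Ne^{2-2B})$. The constant $C$ is independent of Step 1, so this limit is less than $\delta/2$ if $B$ was chosen large enough. Taking $a$ small completes the proof. ∎

### 4.4. Proof of Theorem 3

Choose disjoint discs $D_1,D_2,\dots$ centred on the axis. Starting from the zero solution, apply Lemma 6 successively with $D=D_n$ and $\delta=2^{-n}$, and call the increments of the data $h_n$. The resulting solutions converge in $C([0,1];L^2)$, and in $C([\tau,1];X)$ for every $\tau>0$. Their limit $\Theta$ solves (S) and has constant $L^2$ norm.

On $D_n$ we have $\Theta(0)=h_n$. Hence $\Theta(0)$ belongs to neither $W^{1,\infty}$ nor $H^2$. Since $\Theta(t)\to\Theta(0)$ in $L^2$, weak lower semicontinuity forces both norms of $\Theta(t)$ to tend to infinity as $t\downarrow0$. The function

$$\theta(t)=-\Theta(1-t)$$

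solves (S) and has the stated blow-up. By Theorem 1(a), it has $\kappa=0$.

It remains to prove that $\alpha\|\nabla\theta^\alpha\|\to0$ uniformly up to $t=1$. By Lemma 4,

$$\alpha^2\|\nabla\theta^\alpha(t)\|^2=\|\theta_0\|^2-\|\theta^\alpha(t)\|^2+\alpha^2\|\nabla\theta_0\|^2 .$$

So it suffices to show that $\ell:=\liminf_{\alpha\to0}\inf_{0\le t\le1}\|\theta^\alpha(t)\|$ is at least $\|\theta_0\|$.

Let $\zeta$ be smooth with $\|\zeta\|=1$, and let $\tau<1$. Test (V) against $\zeta$ and use the uniform $L^2$ bound from Lemma 4. This gives

$$\|\theta^\alpha(t)\|\ge\langle\theta^\alpha(t),\zeta\rangle\ge\langle\theta^\alpha(\tau),\zeta\rangle-C_{\zeta}(1-\tau+\alpha^2),\qquad \tau\le t\le1,$$

where $C_\zeta$ depends only on $\zeta$ and $\theta_0$. Together with Theorem 1(a) on $[0,\tau]$, this yields

$$\ell\ge\min\big\{\|\theta_0\|,\ \langle\theta(\tau),\zeta\rangle-C_\zeta(1-\tau)\big\}.$$

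Let $\tau\to1$, and then let $\zeta\to\theta(1)/\|\theta(1)\|$ in $L^2$. Since $\|\theta(1)\|=\|\theta_0\|$, we obtain $\ell\ge\|\theta_0\|$. ∎
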